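\documentclass[11pt]{amsproc}
\usepackage{amssymb}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorem \ref{moish}}
\newtheorem*{thmC}{Theorem \ref{ineq}}
\newtheorem*{thmD}{Theorem \ref{free}}

\begin{document}

\title[Negative curves and algebraic dimension]{Negative curves and the
algebraic dimension of twistor spaces over $4\CP$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kreu{\ss}ler's theorem which determines the algebraic
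dimension of a twistor space of positive type over $4\CP$. Its central
assertion is that the space is Moishezon as soon as some curve has negative
anticanonical degree. We deduce this from a Koszul sequence and the
Riemann--Roch formula on the infinitesimal neighbourhoods of that curve. The
structure theory of fundamental divisors is not needed.
\end{abstract}

\maketitle

\section{Introduction}

The twistor space of a self--dual four--manifold $M$ is a complex
three--manifold $Z$ fibred differentiably over $M$ by a map $\pi$, see
\cite{AHS}. The fibres, called twistor lines, are smooth rational curves with
normal bundle $\hol(1)\oplus\hol(1)$. Each of them is preserved by the real
structure $\sigma$, an anti--holomorphic involution of $Z$ without fixed
points. One says that $Z$ has positive type if the conformal class of $M$
contains a metric of positive scalar curvature.

Throughout, $Z$ is a compact, simply connected twistor space of positive type
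over $4\CP$. We write $a(Z)$ for its algebraic dimension and $F=K^{-1/2}$ for
its fundamental line bundle. An irreducible curve $A\subset Z$ is
\emph{negative} if $F.A<0$, and $F$ is \emph{nef} if there are no negative
curves.

Over $4\CP$ one has $c_1^3=0$, so that the Riemann--Roch formula leaves $a(Z)$
undetermined. After partial results of Poon \cite{Po2} and of Campana and
Kreu{\ss}ler \cite{CK}, the problem was solved by Kreu{\ss}ler. His answer
consists of the next two theorems \cite[Theorems 6.2, 6.3]{Kr}.

\begin{thmA}
$a(Z)=3\iff F$ is not nef;\\
$a(Z)=2\iff F$ is nef and $h^1(F^m)\ne0$ for some $m\ge1$;\\
$a(Z)=1\iff h^1(F^m)=0$ for all $m\ge1$.
\end{thmA}

\begin{thmB}
$a(Z)=3\iff F$ is not nef $\iff Z$ contains a smooth rational curve $A$ with
$F.A<0$.
\end{thmB}

They are accompanied by two statements on the fundamental system
\cite[Theorems 6.6, 6.7]{Kr}.

\begin{thmC}
$a(Z)\ge\dim|F|$.
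\end{thmC}

\begin{thmD}
For $\dim|F|\ge2$ one has: $a(Z)=2\iff F$ is nef $\iff|F|$ is base point free.
\end{thmD}

We give new proofs of all four. The finer list of negative curves and the
characterization of LeBrun spaces in \cite[Theorems 6.1, 6.5]{Kr} are neither
used nor reproved.

The difficulty lies in showing that $a(Z)=3$ if $F$ is not nef. In \cite{Kr} a
real member $S$ of $|F|$ is represented, following Pedersen and Poon
\cite{PP}, as a blow--up of $\PP^1\times\PP^1$ at eight points, possibly
infinitely near. The anticanonical curves on $S$ are then sorted into cases,
and in each case a generically finite map or a conic bundle structure is
produced on $Z$. Honda \cite{Ho} developed this analysis into a
classification. Later work offers a second route. The formula
$a(Z)=1+\kappa(S,K_S^{-1})$ for generic $S$, proved in \cite{Kr2}, can be
combined with the Zariski decomposition of $-K_S$, as Honda and Kreu{\ss}ler
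do in \cite{HK}. This requires smooth rational fundamental divisors, their
anti--Kodaira dimension, and a passage from the members of a pencil to the
total space.

Our approach is to estimate $h^1$ instead of constructing maps. Hitchin's
vanishing theorem gives $h^0(F^m)=m+1+h^1(F^m)$. Let $s,t$ be sections of $F$
without a common divisor. The Koszul sequence of $s^k,t^k$ shows that
$H^1(Z,F^{2k})$ maps onto $H^1(B,F^{2k})$ for every subspace $B$ of the curve
$s^k=t^k=0$. The $k$-th power of the ideal of a negative curve defines such a
subspace, and on it the Euler characteristic of $F^{2k}$ is at most
$-k(k+1)(2k+1)/6$. So $h^0(F^{2k})$ grows cubically. There are no cases to
distinguish, nothing is blown up, and the surface $s=0$ need not be smooth or
rational.

That failure of nefness forces higher cohomology to grow is the theme of de
Fernex, K\"uronya and Lazarsfeld \cite{dFKL}. Their theorem concerns
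projective varieties and perturbations by an ample class, so it does not apply
here. In the nef case we keep the two restriction sequences of \cite{CK} and
\cite{Kr}. Other borrowed ideas are credited where they occur.

Section \ref{prelim} lists the general facts on twistor spaces which we
assume. In Section \ref{pencil} we choose a pencil in $|F|$, settle the case
$a(Z)=1$ and study the base curve of the pencil. Sections \ref{nefcase} and
\ref{nonnef} treat the nef and the non--nef case, and Section \ref{concl}
assembles the theorems.

\section{Preliminaries}
\label{prelim}

The material of this section is standard, see \cite{Hit}, \cite{Hit2},
\cite{Po}. Curves and subspaces may be non--reduced, but an irreducible curve
always carries its reduced structure. Cohomology is taken on $Z$ unless
another space is indicated.

\subsubsection*{Line bundles}

The first Chern class identifies $\Pic Z$ with $H^2(Z,\mathbb Z)$. This group
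is free, with a basis $x_1,\dots,x_4,w$ in which the $x_i$ are pulled back
from $M$ and
\[ c_1(F)=2w+x_1+\dots+x_4. \]
In particular, $\Pic Z$ is countable and $F$ is not a square. We have
$c_1(F)^3=0$. The degree of a line bundle or divisor is its degree on a
twistor line; thus $\deg F=2$.

For $\cL\in\Pic Z$ let $\bar\cL$ be the pull--back under $\sigma$ of the
complex conjugate bundle, so that $\overline{\hol(D)}=\hol(\sigma(D))$. On
Chern classes this operation is $-\sigma^*$, which fixes $c_1(F)$ and changes
the sign of each $x_i$. Consequently
\begin{equation}\label{norm}
\cL\otimes\bar\cL\cong F^{\deg\cL}.
\end{equation}

\subsubsection*{Cohomology of sheaves}

For $m\le-1$ we have $H^0(F^m)=0$, by restriction to twistor lines, and
$H^1(F^m)=0$, by Hitchin's vanishing theorem \cite{Hit}. Together with Serre
duality and $K=F^{-2}$ this gives
\begin{equation}\label{van}
\begin{aligned}
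H^0(F^m)=H^1(F^m)&=0\quad\text{for } m\le-1,\\
H^2(F^m)=H^3(F^m)&=0\quad\text{for } m\ge-1.
\end{aligned}
\end{equation}
The Riemann--Roch formula reads $\chi(F^m)=m+1$, and therefore
\begin{equation}\label{RR}
h^0(F^m)=m+1+h^1(F^m)\quad\text{for } m\ge0.
\end{equation}
In particular, $h^1(\hol_Z)=0$ and $\dim|F|\ge1$.

\subsubsection*{Algebraic dimension}

By Poon's theorem \cite{Po}, $a(Z)$ is the Iitaka dimension of $F$. By
\cite[Theorem 8.1]{U} this means that there are constants $\alpha,\beta>0$
with
\begin{equation}\label{growth}
\alpha\, m^{a(Z)}\le h^0(F^m)\le\beta\, m^{a(Z)}\quad\text{for } m\gg0.
\end{equation}
Hence $a(Z)\ge1$, by \eqref{RR}.

\section{A pencil of fundamental divisors}
\label{pencil}

It is known that $|F|$ has smooth real members \cite[Lemma 3.1]{CK}. A weaker
statement suffices for us, and it has a direct proof.

\begin{lemma}\label{prime}
Some member of $|F|$ is a prime divisor, that is, reduced and irreducible.
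\end{lemma}

\begin{proof}
A non--zero effective divisor $D$ has positive degree, because
$D+\sigma(D)\in|F^{\deg D}|$ by \eqref{norm}. So effective divisors of degree
one are prime, and a member of $|F|$ which is not prime is a sum of two of
them. By \eqref{norm} it lies in the image of one of the countably many
addition maps
\[ |\cL|\times|\bar\cL|\longrightarrow|F|,\qquad\deg\cL=1. \]
These maps are injective, since $\cL\cong\bar\cL$ would make $F$ a square.
Their images are closed subvarieties of $|F|$. If they covered $|F|$, one of
the maps would be surjective, by Baire's theorem. It would then be a
homeomorphism from some $\PP^r\times\PP^r$ onto a projective space of positive
dimension. The second Betti numbers exclude this.
\end{proof}

From now on we fix linearly independent sections $s,t\in H^0(F)$ such that the
divisor $S$ of $s$ is prime. Then $t$ does not vanish identically on $S$.

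The next statement is \cite[Proposition 2.3]{Kr}. It is proved there with the
help of the Kurke--Poon classification, which we avoid.

\begin{prop}\label{one}
$a(Z)=1$ if and only if $h^1(F^m)=0$ for all $m\ge1$.
\end{prop}

\begin{proof}
If all these groups vanish, $a(Z)=1$ by \eqref{RR} and \eqref{growth}.
Otherwise let $m\ge1$ be minimal with $h^1(F^m)\ne0$. The forms of degree $j$
in $s,t$ make up a subspace of dimension $j+1$ in $H^0(F^j)$. By \eqref{RR}
every section of $F^{m-1}$ is such a form, while some $u\in H^0(F^m)$ is not.

Put $x=s/t$ and $y=u/t^m$. The function $y$ is not constant on $S$: if it had
the value $c$ there, we would get $u=ct^m+sv$ with $v\in H^0(F^{m-1})$, and
$u$ would be a form in $s,t$. Suppose $P(x,y)=0$ for a non--zero polynomial
$P$. We may assume that $P$ is not divisible by its first variable. On $S$ we
then obtain the non--trivial equation $P(0,y)=0$. As $S$ is irreducible, this
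makes $y$ constant on $S$, a contradiction. So $x$ and $y$ are algebraically
independent and $a(Z)\ge2$.
\end{proof}

For $k\ge1$ let $C_k\subset Z$ be the subspace defined by $s^k=t^k=0$, and let
$\cI_k$ be its ideal sheaf. We abbreviate $C=C_1$. Since $s$ and $t$ have no
common divisor, there is the exact Koszul sequence
\begin{equation}\label{koszul}
0\longrightarrow F^{-2k}\longrightarrow F^{-k}\oplus F^{-k}
\longrightarrow\cI_k\longrightarrow0.
\end{equation}

\begin{lemma}\label{base}
The curve $C$ satisfies $F.C=0$ and $h^0(\hol_C)=h^1(\hol_C)=1$. For every
closed subspace $B\subsetneq C$ we have $h^1(\hol_B)=0$.
\end{lemma}

\begin{proof}
First, $F.C=c_1(F)^3=0$. By \eqref{van} and $h^2(F^{-2})=h^1(\hol_Z)=0$, the
sequence \eqref{koszul} gives $H^0(\cI_1)=H^1(\cI_1)=0$. Hence
$H^0(\hol_C)=\CC$. By adjunction, the complete intersection $C$ has dualizing
sheaf $K\otimes F^2|_C\cong\hol_C$. Serre duality on $C$ yields, for any
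closed subspace $B\subset C$,
\[ H^1(\hol_B)^*\cong\operatorname{Hom}_{\hol_C}(\hol_B,\hol_C). \]
The right hand side consists of the constants which annihilate the ideal of
$B$ in $\hol_C$. It is $\CC$ if $B=C$, and zero otherwise.
\end{proof}

\begin{lemma}\label{onto}
If $B\subset C_k$ is a closed subspace, then
$h^1(Z,F^{2k})\ge h^1(B,F^{2k})$.
\end{lemma}

\begin{proof}
Tensor \eqref{koszul} with $F^{2k}$. From $H^2(F^k)=H^3(\hol_Z)=0$ we obtain
$H^2(\cI_k\otimes F^{2k})=0$. So the first of the restriction maps
\[ H^1(Z,F^{2k})\longrightarrow H^1(C_k,F^{2k})\longrightarrow H^1(B,F^{2k}) \]
is surjective. The second one is surjective because coherent sheaves on a
curve have no $H^2$.
\end{proof}

\section{The nef case}
\label{nefcase}

The first step of the following proof is a version of Mumford's lemma on
curves of canonical type \cite{Mu}.

\begin{prop}\label{nef}
If $F$ is nef, then $a(Z)\le2$ and $\dim|F|\le2$. If moreover $\dim|F|=2$,
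then $|F|$ is base point free.
\end{prop}

\begin{proof}
As $F$ is nef and $F.C=0$, it has degree zero on each component of $C$. By
Riemann--Roch for curves, $\chi(B,F^m)=\chi(\hol_B)$ for all $m$ and all
closed subspaces $B\subset C$.

We claim that a non--zero section $u\in H^0(C,F^m)$ vanishes nowhere. Let
$B\subsetneq C$ be its zero subspace, and let $B'\subset C$ be defined by its
annihilator. The exact sequence
\[ 0\longrightarrow\hol_{B'}\stackrel{u}{\longrightarrow}F^m|_C
\longrightarrow F^m|_B\longrightarrow0 \]
gives $\chi(\hol_C)=\chi(\hol_{B'})+\chi(\hol_B)$. By Lemma \ref{base} we have
$\chi(\hol_C)=0$, $\chi(\hol_{B'})\ge0$ and $\chi(\hol_B)=h^0(\hol_B)$. So
$h^0(\hol_B)=0$ and $B$ is empty, as claimed.

Thus $F^m|_C$ is trivial or has no sections, and $h^0(C,F^m)\le1$. Starting
from $h^0(\hol_S)=h^0(\hol_Z)=1$, the exact sequences
\begin{gather*}
0\longrightarrow F^{m-1}|_S\stackrel{t}{\longrightarrow}F^m|_S
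\longrightarrow F^m|_C\longrightarrow0,\\
0\longrightarrow F^{m-1}\stackrel{s}{\longrightarrow}F^m
\longrightarrow F^m|_S\longrightarrow0
\end{gather*}
give $h^0(S,F^m)\le m+1$ and $h^0(F^m)\le\binom{m+2}{2}$ by induction. Hence
$a(Z)\le2$ and $h^0(F)\le3$.

For $m=1$ the same sequences show that $s$ and $t$ span the kernel of
$H^0(F)\to H^0(C,F)$. If $h^0(F)=3$, some section therefore has non--zero
restriction to $C$. By the claim it has no common zero with $s$ and $t$.
\end{proof}

\section{The non--nef case}
\label{nonnef}

In this section $A\subset Z$ is a negative curve and $d=-F.A\ge1$. Every
section of $F$ vanishes on $A$.

\begin{prop}\label{big}
The curve $A$ is smooth and rational, and
\[ h^1(F^{2k})\ge\frac{k(k+1)(2k+1)}{6}\quad\text{for all }k\ge1. \]
In particular, $a(Z)=3$.
\end{prop}

\begin{proof}
We have $A\subset C$, and $A\ne C$ because $F.C=0$. By Lemma \ref{base} the
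arithmetic genus of $A$ is zero, so $A\cong\PP^1$.

Let $\cJ\subset\hol_Z$ be the ideal sheaf of $A$. The conormal bundle
$\cJ/\cJ^2$ has rank two and degree $K.A+2=2d+2$. Hence
$\cJ^j/\cJ^{j+1}=\Sym^j(\cJ/\cJ^2)$ has rank $j+1$ and degree $j(j+1)(d+1)$.
For $0\le j<k$, Riemann--Roch on $\PP^1$ gives
\begin{align*}
-\chi\bigl(F^{2k}\otimes\cJ^j/\cJ^{j+1}\bigr)
&=(j+1)\bigl((2k-j)d-j-1\bigr)\\
&\ge(j+1)(2k-2j-1).
\end{align*}
Let $A_k$ be the subspace defined by $\cJ^k$. Since $s$ and $t$ vanish on $A$,
we have $A_k\subset C_k$. Lemma \ref{onto} now yields
\[ h^1(Z,F^{2k})\ge-\chi(A_k,F^{2k})
\ge\sum_{j=0}^{k-1}(j+1)(2k-2j-1)=\frac{k(k+1)(2k+1)}{6}. \]
By \eqref{RR} and \eqref{growth} we conclude $a(Z)=3$.
\end{proof}

Everything needed for Theorems \ref{main}, \ref{moish} and \ref{free} is now
proved. Theorem \ref{ineq} requires one more bound. We obtain it by the
familiar expansion of sections along a twistor line (compare
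\cite[Proposition 4.1]{V}), choosing the line through a point of $A$ as in
\cite[Section 5]{Kr}.

\begin{prop}\label{four}
$\dim|F|\le3$.
\end{prop}

\begin{proof}
Since $A$ is not a twistor line, $\pi|_A$ is not constant. So there is a point
$p\in A$ at which $A$ is not tangent to the twistor line $L$ through $p$. Let
$N\cong\hol(1)\oplus\hol(1)$ be the normal bundle of $L$. The lines in the
fibres of $N$ form a surface $Q=L\times\PP^1$, whose second factor
parametrizes the subbundles $\hol(1)\subset N$. The tangents of $A$ at $p$ and
of $\sigma(A)$ at $\sigma(p)$ define points $q,q'\in Q$, which are exchanged
by $\sigma$.

The first coordinates of $q$ and $q'$ differ, as $\sigma(p)\ne p$. So do the
second. Otherwise $d\sigma$ would preserve a subbundle $\hol(1)\subset N$ and
induce an anti--linear involution on its space of sections. This involution
would fix a non--zero section, whose only zero would be a fixed point of
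$\sigma$.

Let $V_j\subset H^0(F)$ consist of the sections vanishing to order at least
$j$ along $L$. Then $\bigcap_jV_j=0$, and taking the term of order $j$ embeds
$V_j/V_{j+1}$ into
\[ H^0(L,F\otimes\Sym^jN^*)=H^0\bigl(Q,\hol(2-j,j)\bigr). \]
This space has dimension $3,4,3$ for $j=0,1,2$ and is zero for $j>2$. For
$u\in V_j$, the value of this term at $q$ is the $j$-th Taylor coefficient of
$u|_A$ at $p$, hence zero. The same holds at $q'$, since $\sigma(A)$ is
negative too. As $q$ and $q'$ differ in both coordinates, they impose two
independent conditions for each of $j=0,1,2$. Therefore $h^0(F)\le1+2+1=4$.
\end{proof}

\section{Conclusions}
\label{concl}

We recall that $Z$ is any compact, simply connected twistor space of positive
type over $4\CP$, and that $1\le a(Z)\le3$.

\begin{thm}\label{main}
$a(Z)=3\iff F$ is not nef;\\
$a(Z)=2\iff F$ is nef and $h^1(F^m)\ne0$ for some $m\ge1$;\\
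$a(Z)=1\iff h^1(F^m)=0$ for all $m\ge1$.
\end{thm}

\begin{proof}
Propositions \ref{nef} and \ref{big} give the first equivalence, and
Proposition \ref{one} is the third. The second follows from these two.
\end{proof}

\begin{thm}\label{moish}
$a(Z)=3\iff F$ is not nef $\iff Z$ contains a smooth rational curve $A$ with
$F.A<0$.
\end{thm}

\begin{proof}
By Proposition \ref{big} every negative curve is smooth and rational. Now use
Theorem \ref{main}.
\end{proof}

\begin{thm}\label{ineq}
$a(Z)\ge\dim|F|$.
\end{thm}

\begin{proof}
We apply Theorem \ref{main}. If $a(Z)=1$, then $h^1(F)=0$ and $\dim|F|=1$ by
\eqref{RR}. If $a(Z)=2$, then $F$ is nef and Proposition \ref{nef} applies. If
$a(Z)=3$, there is a negative curve and Proposition \ref{four} applies.
\end{proof}

\begin{thm}\label{free}
For $\dim|F|\ge2$ one has: $a(Z)=2\iff F$ is nef $\iff|F|$ is base point free.
\end{thm}

\begin{proof}
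Here $h^1(F)\ne0$ by \eqref{RR}, so the first equivalence is contained in
Theorem \ref{main}. If $F$ is nef, then $|F|$ is free by Proposition
\ref{nef}. Conversely, a negative curve would consist of base points.
\end{proof}

\end{document}
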